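# Exact Damping of Hydrodynamic Modes in a Trapped Gas well above the Bose-Einstein Transition Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the linearized Boltzmann equation, without imposing a cutoff, the leading damping rate of the oscillating hydrodynamic modes of a nondegenerate gas in an arbitrary harmonic trap. The rate is set by the least viscous dissipation that a mode can reach by mixing with modes of equal frequency and higher polynomial degree. This settles whether the cutoff formula of Kavoulakis, Pethick and Smith for the monopole-quadrupole modes is asymptotically exact. It is exact for all but countably many trap anisotropies, and too large on a dense set of them. At $\omega_z^2/\omega_0^2=117/77$ the true rate of the upper mode is lower by at least 7.9%. We also find the shape of the resulting dips in the damping.

---

The decay of collective oscillations is one of the main probes of transport in trapped atomic gases. In a dense cloud the mode frequencies follow from hydrodynamics [1], but the damping does not: the viscosity is independent of density, so the dissipation integral diverges. Kavoulakis, Pethick and Smith (KPS) [2] cut the integral off at unit optical depth. They found a rate proportional to $(\ln\tau_0)^{3/2}/\tau_0$, where $\tau_0$ is the optical depth of the cloud, and expected this leading term to be exact for large $\tau_0$. Later work applied the cutoff to general modes [3], or replaced it by a truncated set of moments [4–6] or a frequency-dependent viscosity [7]. Rigorous results on confined gases [8,9] concern relaxation at fixed collision rate. Here we calculate the leading term from the kinetic equation, for all oscillating modes that involve shear. We find that it can differ from the cutoff value, because sound modes can be degenerate with the internal waves described in Refs. [10,11].

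We first set up the kinetic equation. As in the damping formula of Ref. [2], we use classical statistics, a constant cross section $\sigma$ and no mean field. In units with $m=k_BT=\omega_0=1$ the potential is $U=\frac12\sum_i\omega_i^2x_i^2$. The relative deviation $h(\mathbf x,\mathbf v,t)$ of the distribution from equilibrium obeys

$$
\partial_th+\mathcal Th+\epsilon^{-1}e^{-U}\mathcal Lh=0,\qquad \mathcal T=\mathbf v\cdot\nabla-\nabla U\cdot\nabla_v, \tag{1}
$$

where $\epsilon=1/[n(0)\sigma]$ is the central mean free path. We study the limit $\epsilon\to0$, and define

$$
L=\ln(1/\epsilon),\qquad R=(2L)^{1/2},\qquad r=(2U)^{1/2},\qquad \Omega=\{r<1\}.
$$

We write $(f,h)$ for the Maxwellian average of $f^*h$. The full inner product is $\langle f,h\rangle=\int e^{-U}(f,h)\,d\mathbf x$, with norm $\|h\|$.

We use the standard properties of the hard-sphere operator $\mathcal L$ [12]. It is self-adjoint and isotropic, and differs by a compact operator from a smooth collision rate comparable to $1+|\mathbf v|$. Let $P$ project on its null space, spanned by $1,\mathbf v,v^2$, and let $h_\perp=h-Ph$. Then $(h,\mathcal Lh)$ is comparable to $(h_\perp,(1+|\mathbf v|)h_\perp)$. Since $\mathcal T$ is anti-Hermitian, Eq. (1) generates a contraction semigroup, with dissipation

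$$
D(h)=\epsilon^{-1}\int e^{-2U}(h,\mathcal Lh)\,d\mathbf x .
$$

The viscosity is $\eta=C_\eta(mk_BT)^{1/2}/\sigma$, where $C_\eta=(v_xv_y,\mathcal L^{-1}v_xv_y)\approx1.016\times5\sqrt\pi/16$ [13].

An undamped mode is a local equilibrium $\Phi=\rho+\mathbf u\cdot\mathbf v+\frac12\theta(v^2-3)$ with $P\mathcal T\Phi=i\omega\Phi$, that is,

$$
i\omega\rho=(\nabla-\nabla U)\cdot\mathbf u,\qquad i\omega\mathbf u=\nabla\rho+(\nabla-\nabla U)\theta,\qquad i\omega\theta=\tfrac23\nabla\cdot\mathbf u . \tag{2}
$$

With $\mathsf S[\mathbf u]$ the symmetric traceless part of $\nabla\mathbf u$, what remains of the streaming term is

$$
J_\Phi\equiv(\mathcal T-i\omega)\Phi=\mathsf S[\mathbf u]:\mathbf{vv}+\tfrac12(v^2-5)\,\mathbf v\cdot\nabla\theta . \tag{3}
$$

Both $\mathcal T$ and $P$ preserve the Hermite polynomials of total degree $N$ in $(\mathbf x,\mathbf v)$, which we call level $N$. The polynomial modes therefore form an orthogonal basis of the local equilibria. We fix $\omega>0$, put $w=\omega^2$, and denote by $V_N$ the space of modes of level $N$ with this frequency. A *partner* of a mode in $V_N$ is an element of some $V_M$ with $M>N$.

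Let a tilde denote convolution with the normalized Gaussian proportional to $e^{-U}$, which is the Bargmann transform. It maps Hermite polynomials to their leading terms, and turns $\nabla-\nabla U$ into $-\nabla U$. Equations (2) then give

$$
w\tilde{\mathbf u}=\nabla q+\tfrac23\chi\nabla U,\qquad q=\tilde{\mathbf u}\cdot\nabla U,\quad\chi=\nabla\cdot\tilde{\mathbf u}. \tag{4}
$$

Modes $\Phi\in V_N$ correspond one-to-one to homogeneous polynomial solutions $\tilde{\mathbf u}_\Phi$ of degree $N-1$. We write $q_\Phi$ for the associated $q$, and $\mathsf S_\Phi=\mathsf S[\tilde{\mathbf u}_\Phi]$.

We shall also need the nonpolynomial solutions of Eq. (4). Let $\parallel$ denote the component tangent to the equipotentials. Away from the origin, Eq. (4) gives

$$
\tilde{\mathbf u}=\frac{\nabla_\parallel q}{w}+\frac{q\nabla U}{|\nabla U|^2},\qquad \chi=\frac{3(wq-\nabla U\cdot\nabla q)}{2|\nabla U|^2}. \tag{5}
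$$

We equate the divergence of the first expression to the second, and use $\nabla U/|\nabla U|^2=(\mathbf x-\mathbf x_\parallel)/r^2$. The result is

$$
r\partial_rq=Hq,\qquad H=-\frac2{5w}\left[\frac{r^2}{W}\nabla\cdot W\nabla_\parallel+V\right], \tag{6}
$$

where $r\partial_r=\mathbf x\cdot\nabla$ and

$$
W=\exp\left(-\frac{5w|\mathbf x|^2}{4r^2}\right),\qquad V=r^2\left[w\nabla\cdot\frac{\nabla U}{|\nabla U|^2}-\frac{3w^2}{2|\nabla U|^2}\right].
$$

The operator $H$ acts only on the direction of the vector $(\omega_ix_i)$. It is elliptic, and self-adjoint with respect to $W\,do$, where $do$ is the solid angle of that vector. It thus has a complete orthonormal set of smooth eigenfunctions $Y$, with eigenvalues $s\to\infty$. For $\Phi\in V_M$, the angular part of $q_\Phi$ has $s=M$.

To find the damping, we take a normalized $\Phi\in V_N$ with $N\ge2$ and study the response

$$
h=\gamma(\gamma+A)^{-1}\Phi,\qquad A=\mathcal T-i\omega+\epsilon^{-1}e^{-U}\mathcal L,\qquad \gamma=\gamma_N\equiv\epsilon R^{2N-1}.
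$$

It satisfies

$$
Ah=\gamma(\Phi-h),\qquad D(h)/\gamma=\mathrm{Re}\langle h,\Phi\rangle-\|h\|^2, \tag{7}
$$

and hence

$$
\|h\|\le1,\qquad\|Ah\|\le2\gamma,\qquad D(h)\le\gamma . \tag{8}
$$

Let $\mathbf u$ now be the flow velocity of $h$. We put $\mathbf x=R\mathbf X$ and define

$$
\mathbf u_R(\mathbf X)=R^{1-N}\mathbf u,\qquad k_R(\mathbf X,\mathbf v)=\epsilon^{-1}R^{2-N}e^{-U}h_\perp .
$$

Then $\int(k_R,\mathcal Lk_R)\,d\mathbf X=D(h)/\gamma\le1$, so $k_R$ has a weak limit $k$ along a subsequence. We pass to subsequences freely, since the final answer will not depend on them.

The viscous law inside $\Omega$ follows by taking moments, as is usual for hydrodynamic limits [14]. We have $h_\perp=\epsilon^{1-r(\mathbf X)^2}R^{N-2}k_R$, which on compact subsets of $\Omega$ is bounded in mean square by a positive power of $\epsilon$. We test the first of Eqs. (7) with $\varphi=\varphi_0(|\mathbf v|)\,\mathsf S':\mathbf{vv}$, where $\mathsf S'$ is symmetric and traceless and $\varphi_0$ is smooth and compactly supported. This gives

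$$
(\varphi,\mathsf S[\mathbf u_R]:\mathbf{vv})+(\varphi,\mathcal Lk_R)\to0
$$

as distributions on $\Omega$. Thus $\mathsf S[\mathbf u_R]$ converges to some $\mathsf S_\infty\in L^2(\Omega)$. Letting $\varphi$ approach $\mathcal L^{-1}(\mathsf S':\mathbf{vv})$, we obtain the first of the relations

$$
\int_\Omega(\mathsf S':\mathbf{vv},k)\,d\mathbf X=-[\mathsf S',\mathsf S_\infty],\qquad \liminf\frac{D(h)}\gamma\ge[\mathsf S_\infty,\mathsf S_\infty]. \tag{9}
$$

Here $[\mathsf S',\mathsf S]\equiv2C_\eta\int_\Omega\mathsf S'^*:\mathsf S\,d\mathbf X$, and $\mathsf S'$ may now depend on position. The second relation follows from the first by the Schwarz inequality and weak lower semicontinuity.

We must next determine which flows can occur in the limit. For this we use only the bounds (8), and assume for the moment that $\mathbf u_R$ has a distributional limit $\mathbf u_\infty$ on $\Omega$. The hydrodynamic fields of $h$ obey Eqs. (2) with two kinds of error: moments of $Ah$, and $\nabla-\nabla U$ acting on moments of $h_\perp$. On compact subsets of $\Omega$ these moments vanish like a power of $\epsilon$. When we eliminate $\rho$ and $\theta$ and rescale, the term $\nabla\nabla\cdot\mathbf u$ acquires a factor $R^{-2}$. Hence $\mathbf u_\infty$ solves Eq. (4), and the component of $\mathbf u_\infty\cdot\nabla U$ along each $Y$ is a constant times $r^s$.

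These constants are restricted by the behavior at the center of the cloud. In the unscaled variables the Schwarz inequality gives

$$
\int e^{-3U/2}(h_\perp,h_\perp)\,d\mathbf x\le C(\epsilon\gamma)^{1/2},\qquad |\tilde f(\mathbf x)|\le Ce^{3U(\mathbf x)}\left(\int e^{-3U/2}|f|^2\right)^{1/2}.
$$

The second bound holds for any $f$, and for derivatives of $\tilde f$ with an extra polynomial factor. For $r\le R/8$ we have $U\le L/64$. There the smoothed velocity $\tilde{\mathbf u}$ of $h$ obeys Eq. (4) with an error which, together with its gradient, is $O(\epsilon^{1/3})$. Consequently $q=\tilde{\mathbf u}\cdot\nabla U$ obeys Eq. (6) with an error $O(\epsilon^{1/4})$, and its component $q_Y(r)$ along a fixed $Y$ satisfies

$$
\frac d{dr}\left(r^{-s}q_Y\right)=O(\epsilon^{1/4}r^{-s-1}),\qquad 0<r\le R/8 . \tag{10}
$$

The Taylor term of degree $M$ in $q$ comes from level $M$ of $Ph$. For a fixed mode $\Psi$ of frequency $\omega'\ne\omega$,

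$$
i(\omega'-\omega)\langle\Psi,h\rangle=\langle\Psi,Ah\rangle+\langle J_\Psi,h_\perp\rangle=O(\epsilon^{1/3}).
$$

To this accuracy the Taylor term is therefore $q_{h_M}$, where $h_M$ is the projection of $h$ on $V_M$. Let $c_Y$ be the $Y$ component of $q_{h_s}$ at $r=1$ if $s$ is a positive integer, and zero otherwise. For an integer $d\ge|s|$ and $r\le1$ we then have

$$
q_Y(r)=c_Yr^s+O(\epsilon^{1/3}+r^{d+1}),
$$

where the Taylor remainder is uniform because $\|h\|\le1$. We apply this at $r_0=\epsilon^{1/(8d+8)}$ and integrate Eq. (10) outwards, which gives

$$
r^{-s}q_Y(r)=c_Y+O(r_0),\qquad r_0\le r\le R/8. \tag{11}
$$

The error is smaller than every power of $1/R$.

Smoothing does not alter the rescaled limit in $r(\mathbf X)<1/8$. To see this, move the convolution onto a test function supported there, and split the result with a fixed cutoff in $\Omega$ that equals one for $r\le1/2$. The inner part converges to the test function with all derivatives. By $\|h\|\le1$, the outer part contributes at most a power of $R$ times the square root of $\int_{r>1/2}e^{R^2[r^2/2-(r-1/8)^2]}d\mathbf X$. This tends to zero, since the exponent is at most $-R^2r^2/16$.

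Equation (11) now shows that each $R^{M-N}h_M$ has a limit $\Phi_M\in V_M$, which vanishes for $M<N$. By Eq. (5), away from the origin,

$$
\mathbf u_\infty=\sum_{M\ge N}\tilde{\mathbf u}_{\Phi_M}. \tag{12}
$$

A distribution has finite order on each compact shell, so the coefficient of $r^sY$ is $O(r_1^{-s})$ for every $r_1<1$. The eigenvalue count and the derivatives of the $Y$ grow only as powers of $s$. The series (12) therefore converges, with its first derivatives, uniformly on compact subsets of $\Omega$.

Let $\Pi$ be the orthogonal projector in $L^2(\Omega)$ that removes the closed span of the tensors $\mathsf S_\Psi$ of all partners $\Psi$. Since $\mathsf S_\infty(c\mathbf X)\to\mathsf S_\infty(\mathbf X)$ in $L^2$ as $c\uparrow1$, Eq. (12) implies

$$
\Pi\mathsf S_\infty=\Pi\mathsf S_{\Phi_N}. \tag{13}
$$

It remains to justify the convergence of $\mathbf u_R$. In three dimensions, every third derivative of a vector field is a fixed linear combination of second derivatives of its shear tensor [15]. Hence $\mathbf u_R-\mathbf p_R$ converges for suitable polynomials $\mathbf p_R$ of degree at most two. Suppose that their norms $|\mathbf p_R|$ diverged along a subsequence. Then $h/|\mathbf p_R|$ would obey Eq. (8) with $\Phi_N=0$, and its limiting flow could be taken to be a nonzero polynomial of degree at most two. Also $\Phi_{N+1}=0$, since $h$ has the parity of $\Phi$ under $(\mathbf x,\mathbf v)\to(-\mathbf x,-\mathbf v)$. Equation (12) would then contain only degrees three and higher, which is a contradiction. Thus $\mathbf p_R$ is bounded, and a subsequence of $\mathbf u_R$ converges.

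The outer part of the cloud must now be taken into account. For any $\Psi\in V_M$ with $M\ge N$, we construct a test function that continues $\Psi$ into the collisionless region and respects the conservation laws exactly. Write $\Psi=\sum_j\Psi_j$ and $J_\Psi=\sum_jJ_j$, with terms homogeneous of degree $M-2j$ in $(\mathbf x,\mathbf v)$, so that $J_j=(\mathcal T-i\omega)\Psi_j$. Let $E=v^2/2+U$. Rescaling $\mathbf x$ and $\mathbf v$ in the identity $PJ_\Psi=0$ gives

$$
\int\{1,\mathbf v,v^2\}\,e^{-\beta E}\sum_j\beta^{M-j}J_j\,d\mathbf v=0
$$

for $\beta>0$, and hence for $\mathrm{Re}\,\beta>0$. Choose a smooth function $F$ equal to one below 1 and to zero above 2. For $E\ge0$, the function $e^{-E}F(E-3L)$ is a Fourier superposition of $e^{-\beta E}$ with $\mathrm{Re}\,\beta=1$, with rapidly decreasing coefficients. It follows that

$$
P\sum_jF_jJ_j=0,\qquad F_j=(1-\partial_E)^{M-j}F(E-3L).
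$$

A directional derivative maps the harmonic cubic polynomials onto the harmonic quadratic ones. We may therefore choose a harmonic cubic $Q$ in $\mathbf v$ such that $-\nabla U\cdot\nabla_vQ=\mathsf S_\Psi:\mathbf{vv}$. For the choice of least norm, its coefficients are smooth for $\mathbf x\neq0$ and homogeneous of degree $M-3$. With $\zeta=1-F(r-R)$, our test function is

$$
g=\sum_jF_j\Psi_j-F(E-3L)\,\zeta Q .
$$

Since $\mathcal TE=0$,

$$
J_g\equiv(\mathcal T-i\omega)g=\sum_jF_jJ_j-F(E-3L)\left[\zeta\,\mathsf S_\Psi:\mathbf{vv}+(\mathbf v\cdot\nabla-i\omega)\zeta Q\right].
$$

The bracket contains only spherical harmonics of orders 2, 3 and 4 in $\mathbf v$, so $PJ_g=0$ exactly.

By Eq. (3), the function $R^{2-M}J_g(R\mathbf X,\mathbf v)$ is bounded by $C(1+|\mathbf v|)^4$, and it vanishes for $r(\mathbf X)>2$. Almost everywhere it tends to $\mathsf S_\Psi:\mathbf{vv}$ inside $\Omega$ and to zero outside, so it also converges in mean square. Moreover $g-\Psi$ is polynomially bounded, and vanishes unless $E>3L$ or $r>R+1$. Hence $\|g-\Psi\|=O(\epsilon^{1/4})$ and $D(g)=O(\epsilon e^{-R})$.

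The inner product of the first of Eqs. (7) with $g$ is

$$
\gamma\langle g,\Phi-h\rangle=-\langle J_g,h_\perp\rangle+O\!\left(\sqrt{D(g)D(h)}\right).
$$

We divide by $\gamma R^{M-N}$ and use Eq. (9), with the result

$$
[\mathsf S_\Psi,\mathsf S_\infty]=\begin{cases}\langle\Psi,\Phi-\Phi_N\rangle,&M=N,\\[2pt]0,&M>N.\end{cases} \tag{14}
$$

The second line and Eq. (13) give $\mathsf S_\infty=\Pi\mathsf S_{\Phi_N}$.

Now let $\Phi$ be an eigenvector of the Hermitian form $[\Pi\mathsf S_\Psi,\Pi\mathsf S_\Phi]$ on $V_N$, with eigenvalue $\mu\ge0$. This is automatic if $V_N$ is one-dimensional. The first line of Eq. (14) gives $\Phi_N=\Phi/(1+\mu)$. By Eqs. (7) and (9),

$$
\limsup\|h\|^2\le\frac1{1+\mu}-\frac\mu{(1+\mu)^2}=\|\Phi_N\|^2 .
$$

Thus $\psi=(1+\mu)h$ converges to $\Phi$ in norm, and Eq. (7) gives $\|(A-\mu\gamma)\psi\|=o(\gamma)$. Since $e^{-At}$ is a contraction,

$$
\|e^{-At}\psi-e^{-\mu\gamma t}\psi\|\le o(\gamma)\int_0^te^{-\mu\gamma t'}dt',
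$$

which tends to zero uniformly in $t$ if $\mu>0$.

In fact $\mu>0$ whenever $\mathsf S_\Phi\ne0$. If $\mu=0$, there are fields $\mathbf u_n$, each equal to $\tilde{\mathbf u}_\Phi$ plus finitely many partner fields of the same parity, with $\mathsf S[\mathbf u_n]\to0$ in $L^2$. As above, $\mathbf u_n-\mathbf p_n\to0$ for polynomials $\mathbf p_n$ of degree at most two. Along a subsequence, $\mathbf u_n/(1+|\mathbf p_n|)\to\mathbf p$ and $1/(1+|\mathbf p_n|)\to c$, with $c+|\mathbf p|=1$. The polynomial $\mathbf p$ solves Eq. (4) and has no shear. Comparing the components of $q$ with $s\le N+1$ gives $\mathbf p=c\,\tilde{\mathbf u}_\Phi$. Hence $c\neq0$ and $\mathsf S_\Phi=0$.

Finally, $\|\Phi\|^2=2\int e^{-U}|\mathbf u_\Phi|^2d\mathbf x$, where $\mathbf u_\Phi$ is the flow velocity of $\Phi$, because $\Phi$ is orthogonal to the mode $\Phi(\mathbf x,-\mathbf v)$ of frequency $-\omega$. We have thus proved our main result. *In any harmonic trap, let $\Phi$ be such an eigenvector with $\mathsf S_\Phi\neq0$. The solution $h(t)$ of Eq. (1) with $h(0)=\Phi$ satisfies*

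$$
\lim_{\epsilon\to0}\ \sup_{t\ge0}\left\|h(t)-e^{-i\omega t-\Gamma t}\Phi\right\|=0, \tag{15}
$$

*with the amplitude damping rate*

$$
\Gamma=C_\eta\,\epsilon\,(2L)^{N-1/2}\ \frac{\displaystyle\inf_{\mathbf u'}\int_\Omega\big|\mathsf S[\tilde{\mathbf u}_\Phi+\mathbf u']\big|^2d\mathbf X}{\displaystyle\int e^{-U}|\mathbf u_\Phi|^2\,d\mathbf x}>0 . \tag{16}
$$

*The infimum runs over finite sums $\mathbf u'$ of the fields $\tilde{\mathbf u}_\Psi$ of partners.*

The cutoff prescription corresponds to $\mathbf u'=0$. A partner of level $M$ is admixed with an amplitude of order only $R^{N-M}$, so it carries a vanishing share of the energy. It nevertheless changes the shear at $r\sim R$, where most of the dissipation occurs. Equation (16) also shows that thermal conduction does not contribute at leading order, even for modes with temperature gradients.

Let us apply this to the modes treated by KPS. Here $U=\frac12(x_\perp^2+\lambda z^2)$, $\mathbf u=a\mathbf x_\perp+bz\hat{\mathbf z}$, $N=2$ and $\epsilon^{-1}=(2\lambda)^{1/2}\tau_0$. The two frequencies solve $3w^2-(10+8\lambda)w+24\lambda=0$, and $b/a=3w/2-5$ [1]. Both branches therefore lie on the rational curve

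$$
\lambda=\frac{w(3w-10)}{8(w-3)}. \tag{17}
$$

By symmetry each mode is an eigenvector of the form above, and only axially symmetric partners that are even under $z\to-z$ matter. We consider only these from now on. With $\mathbf u'=0$, Eq. (16) becomes

$$
\Gamma_{\rm KPS}=\frac{4C_\eta}{9\sqrt\pi}\,\frac{(a-b)^2}{a^2+b^2/2\lambda}\;\epsilon L^{3/2}, \tag{18}
$$

which is the leading term of the rate in Ref. [2]. Thus $\Gamma\le\Gamma_{\rm KPS}$, with equality precisely when the shear of every partner is orthogonal on $\Omega$ to $\mathsf S_0=\mathrm{diag}(-1,-1,2)$. The undamped monopole mode at $\lambda=1$ is excluded throughout.

Partners exist for only countably many $\lambda$. With $\mathcal N=\nabla U\cdot\nabla$, Eq. (4) implies

$$
(w-\mathcal N)q=\tfrac23(x_\perp^2+\lambda^2z^2)\chi,\qquad \left[w-\tfrac23(\mathcal N+2+\lambda)\right]\chi=\nabla^2q .
$$

At level $M=2j+2$, we expand $\chi$ in the monomials $x_\perp^{2n}z^{2(j-n)}$ with $0\le n\le j$. Near $\lambda=0$, $w=10/3$, we can eliminate $q$. This leaves a tridiagonal matrix, one of whose off-diagonals is $O(\lambda^2)$. At $\lambda=0$ its diagonal entries are $w[w-10(n+1)/3]/(w-2n-2)$, and only the one with $n=0$ vanishes at $w=10/3$. On the upper branch, $w=10/3+4\lambda/15+O(\lambda^2)$, that entry is

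$$
w-\tfrac23[2+(2j+1)\lambda]-\frac{8/3}{w-2-2j\lambda}+O(\lambda^2)=-\tfrac{13}3j\lambda+O(\lambda^2).
$$

For $j\ge1$, the characteristic determinant along the curve (17) is therefore a nonzero rational function of $w$. Each level thus supplies partners at only finitely many $\lambda$. *On both branches, $\Gamma=\Gamma_{\rm KPS}$ for all but countably many $\lambda$.*

Exceptions do occur. At $\lambda=117/77$ the upper mode has $w=54/11$. Substitution shows that

$$
\mathbf u'=(77x_\perp^2-243z^2)\,\mathbf x_\perp+(117z^2-203x_\perp^2)\,z\hat{\mathbf z}
$$

solves Eq. (4) with the same $w$, and with $\chi=105x_\perp^2-135z^2$. Writing $G=198z^2-119x_\perp^2$, we have

$$
\mathsf S_0:\mathsf S[\mathbf u']=6G,\qquad|\mathsf S[\mathbf u']|^2=6G^2+11858\,x_\perp^4+397832\,x_\perp^2z^2 .
$$

The averages over $\Omega$ of $x_\perp^2$, $\lambda z^2$, $x_\perp^4$, $\lambda x_\perp^2z^2$ and $\lambda^2z^4$ are $\frac25,\frac15,\frac8{35},\frac2{35}$ and $\frac3{35}$. Hence $G$ averages to $-280/13$, and $|\mathsf S[\mathbf u']|^2$ to $53526904/1521$. Minimizing over multiples of $\mathbf u'$ gives

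$$
\frac\Gamma{\Gamma_{\rm KPS}}\le1-\frac{529200}{6690863}<0.921 . \tag{19}
$$

To show that such exceptions are dense, we first count partners. Put $x_\perp=r\sin\vartheta$, $\lambda^{1/2}z=r\cos\vartheta$ and $\Lambda=\sin^2\vartheta+\lambda\cos^2\vartheta$. For axially symmetric functions, $r^2|\nabla_\parallel q|^2=(\lambda/\Lambda)|\partial_\vartheta q|^2$. Define an angle $\alpha$ and a positive function $\xi$ by

$$
d\alpha=(K\Lambda/\lambda)^{1/2}d\vartheta,\qquad W\sin\vartheta\,d\vartheta=\xi^2\sin\alpha\,d\alpha ,
$$

with $K(\lambda)$ chosen so that $\alpha$ runs from $0$ to $\pi$. This Liouville transformation gives

$$
\xi H\xi^{-1}=\frac{2K}{5w}\left(-\nabla_S^2+B\right),\qquad B=\frac{\nabla_S^2\xi}\xi-\frac VK ,
$$

where $\nabla_S^2$ is the Laplacian on the sphere with polar angle $\alpha$. The potential $B$ is quadratic in $w$. Its coefficients are analytic in $\alpha$ and $\lambda$, also at the poles, about which $\xi$ is even. The eigenvalues $s_\ell$ of $H$ in our symmetry class, $\ell=0,2,4,\dots$, are simple. By the min-max principle, on compact ranges of $\lambda$,

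$$
\left|\frac{5ws_\ell}{2K}-\ell(\ell+1)\right|\le C(1+w^2). \tag{20}
$$

At $\lambda=1$ and for even $M\ge\ell+2$, the function $q=r^MP_\ell(\cos\vartheta)$ gives a polynomial mode if $3w^2-(5M+2)w+2\ell(\ell+1)=0$ [10]. We take $\ell$ large, $M$ of order $\ell^2$, and the smaller root $w'$. In the variables $\omega_ix_i$, each level is a Hermitian matrix problem analytic in $\lambda$, so this mode continues analytically to other $\lambda$ [16]. By simplicity it keeps $s_\ell=M$ as long as $w'>0$. Equation (20) allows only two separated possibilities: $w'\ge c\ell^2$ with some $c>0$, or

$$
w'=\frac{2K(\lambda)\,\ell(\ell+1)}{5M}+O(\ell^{-2}). \tag{21}
$$

By continuity, Eq. (21) holds on any fixed compact range of $\lambda$.

Now let $w(\lambda)$ be either low-lying branch. We have $K(1)=1$, and $K\simeq\pi^2\lambda/4$ for $\lambda\to0$. Between these limits, $K/w$ goes from $1/4$ to $0$ on the upper branch, and from $1/2$ to $5\pi^2/48$ on the lower one. Being analytic, it is constant on no interval. Fix any interval of $\lambda$ and let $\ell$ be large. By Eq. (21) and the intermediate value theorem, $w'=w$ somewhere in the interval for at least $c\ell^2$ even values of $M$, where $c>0$ depends on the interval. These crossings are distinct, because $s_\ell(\lambda,w(\lambda))=M$ at each of them.

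Their overlaps with $\mathsf S_0$ cannot all vanish. Gauss's theorem, Eq. (5) and an integration by parts on the surface $r=1$ give

$$
\int_\Omega\mathsf S_0:\mathsf S[\mathbf u']\,d\mathbf X=\lambda^{-1/2}\oint qf\,do,
$$

where, in terms of the squared normal component $n_z^2=\lambda\cos^2\vartheta/\Lambda$,

$$
f=(3n_z^2-1)\left(1+\frac{2+\lambda}w\right)+\frac{\lambda-1}w\left[6n_z^2(1-n_z^2)-2\right]. \tag{22}
$$

Suppose that $\Gamma=\Gamma_{\rm KPS}$ throughout an interval around some $\lambda_0\ne1$. Both $B$ and $\xi f/W$ extend boundedly and holomorphically to a complex disc $|\lambda-\lambda_0|<\delta$, which we take so small that its real points lie in the interval. The gaps between the numbers $\ell(\ell+1)$ grow without bound. For large $\ell$, the spectral projectors $\mathcal P_\ell$ of $-\nabla_S^2+B$ are therefore holomorphic and uniformly bounded on this disc [16].

By our supposition, $\mathcal P_\ell(\xi f/W)$ has at least $c\ell^2$ zeros within $\delta/2$ of $\lambda_0$. Jensen's inequality makes it $O(2^{-c\ell^2})$ at $\lambda_0$. At that anisotropy, then,

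$$
f/W=\sum_\ell f_\ell Y_\ell,\qquad f_\ell=O(2^{-c\ell^2}). \tag{23}
$$

To see that this is impossible, put $q=r^sY$ and $\tilde{\mathbf u}\cdot\nabla\vartheta=r^{s-2}Z$ in Eq. (4). With $\kappa=(1-\lambda^{-1})\sin\vartheta\cos\vartheta$, its two components are

$$
\frac{dY}{d\vartheta}=w\left(\kappa Y+\frac\Lambda\lambda Z\right),
$$

$$
\frac{dZ}{d\vartheta}+Z\cot\vartheta=-\left(\frac{5s}2+1\right)Y+\frac{3w}2\left[\left(\sin^2\vartheta+\frac{\cos^2\vartheta}\lambda\right)Y+\kappa Z\right].
$$

This system is singular only where $\sin\vartheta=0$. We continue it along a complex path that avoids those points and runs from $\pi/2$ to a zero of $\Lambda$. The initial values are bounded by a power of $\ell$, and $s_\ell=O(\ell^2)$. Gronwall's inequality for $|Y|+|Z|/\ell$ gives $|Y_\ell|\le e^{C\ell}$ in a fixed neighborhood of the path. The series (23) is therefore holomorphic at the zero of $\Lambda$. But by Eq. (22), $f$ has a double pole there, while $W$ is entire and nonzero. This is a contradiction. *On each branch, $\Gamma<\Gamma_{\rm KPS}$ for a dense set of $\lambda$.* The ratio $\Gamma/\Gamma_{\rm KPS}$ is discontinuous at every point of that set.

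At finite density these discontinuities are rounded into dips. Let $\Psi$ be the normalized partner of lowest level $M$ at an exceptional value $\lambda_*$. It is unique up to a phase, because the $s_\ell$ are simple. We take $\lambda-\lambda_*=O(\gamma_M)$, continue the modes analytically, and suppose that the frequency $\omega'$ of $\Psi$ satisfies $(\omega'-\omega)/\gamma_M\to\Delta$. In the variables $\omega_ix_i$, the coefficients of $\mathcal T$ change by $O(\gamma_M)$. This is within the errors already allowed, so Eqs. (9) and (12) still hold.

In deriving Eq. (14), we now build each $g$ from the continued mode, which adds a term $i(\omega'-\omega)\langle g,h\rangle$. Since $\gamma_M=\gamma R^{2(M-N)}$, this contributes $i\Delta\langle\Psi,\Phi_M\rangle$ to the left side of the equation for $\Psi$. For higher partners its contribution tends to zero. Let $\mu_{ij}$ be the Gram matrix of $\mathsf S_\Phi$ and $\mathsf S_\Psi$ in the product $[\cdot,\cdot]$, after the higher partners have been projected out. Writing $\Phi_N=c_1\Phi$ and $\Phi_M=c_2\Psi$, we get

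$$
\mu_{11}c_1+\mu_{12}c_2=1-c_1,\qquad\mu_{21}c_1+(\mu_{22}+i\Delta)c_2=0 .
$$

These equations imply $[\mathsf S_\infty,\mathsf S_\infty]=\mathrm{Re}\,c_1-|c_1|^2$, so $h$ converges in norm as before. Equation (15) therefore holds with the complex rate

$$
\Gamma=\epsilon(2L)^{3/2}\left[\mu_{11}-\frac{|\mu_{12}|^2}{\mu_{22}+i\Delta}\right]. \tag{24}
$$

The damping has a Lorentzian dip, accompanied by a dispersive frequency shift. Measured in the detuning $\omega'-\omega$, the dip is wider than the line itself by a factor of order $L^{M-2}$.

We close with the bearing of these results on experiment. The clouds analyzed in Ref. [2] were not hydrodynamic, so they do not test Eq. (16). The natural test is a scan of the upper mode through $\omega_z/\omega_0=(117/77)^{1/2}\approx1.233$ in a cloud of large optical depth. Our results are asymptotic. We have not bounded the corrections at finite $\tau_0$ or found the constant inside the logarithm, and the approach to the limit may be slow. We have also omitted quantum degeneracy and the mean field, which will displace the partners, so the exceptional anisotropies refer to temperatures well above the transition. In that regime the cutoff formula gives the true leading damping for almost every trap anisotropy, and Eqs. (16) and (24) replace it at and near the exceptions.

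---

[1] A. Griffin, W.-C. Wu and S. Stringari, Phys. Rev. Lett. **78**, 1838 (1997).

[2] G. M. Kavoulakis, C. J. Pethick and H. Smith, Phys. Rev. A **57**, 2938 (1998).

[3] T. Nikuni and A. Griffin, arXiv:cond-mat/9711036.

[4] D. Guéry-Odelin, F. Zambelli, J. Dalibard and S. Stringari, Phys. Rev. A **60**, 4851 (1999).

[5] U. Al Khawaja, C. J. Pethick and H. Smith, arXiv:cond-mat/9908043.

[6] T. Lepers, D. Davesne, S. Chiacchiera and M. Urban, arXiv:1004.5241.

[7] T. Schäfer, arXiv:1403.0653.

[8] K. Carrapatoso, J. Dolbeault, F. Hérau, S. Mischler, C. Mouhot and C. Schmeiser, *Special macroscopic modes and hypocoercivity*, arXiv:2105.04855.

[9] L.-B. He, J. Ji and W.-W. Li, arXiv:2607.20025.

[10] G. M. Bruun and C. W. Clark, Phys. Rev. Lett. **83**, 5415 (1999).

[11] A. Csordás and R. Graham, arXiv:cond-mat/0012375.

[12] C. Cercignani, R. Illner and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, 1994), Chap. 7.

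[13] S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge, 1970).

[14] C. Bardos, F. Golse and C. D. Levermore, J. Stat. Phys. **63**, 323 (1991).

[15] S. Dain, Calc. Var. Partial Differential Equations **25**, 535 (2006).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II and VII.
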